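\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\TO}{\widetilde{\OO}}
\newcommand{\TS}{\widetilde{\SSS}}
\newcommand{\e}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Super-alternative locally complex algebras]
{A short proof of the classification of super-alternative locally complex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Math. Subj. Class.} 17A35, 17A45, 17A70, 17D05.}

\begin{abstract}
Bre\v sar, \v Semrl and \v Spenko showed that there are seven super-alternative
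locally complex algebras: the first five Cayley-Dickson algebras and two others,
of dimensions $8$ and $16$. We give a short, self-contained proof that treats all
dimensions at once. A common eigenvector of a family of commuting involutions
describes the action of the even part on the odd part, and the linearized
alternative law then turns the algebra into a double of its even part.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Frobenius \cite{F} and Zorn \cite{Z}, the finite dimensional
alternative real division algebras are $\RR$, $\CC$, the quaternions $\HH$ and the
octonions $\OO$. The next Cayley-Dickson algebra, the algebra $\SSS$ of sedenions,
fails both hypotheses. Bre\v sar, \v Semrl and \v Spenko \cite{BSS} found weaker
ones that it does satisfy. It is {\em locally complex}, meaning that each nonscalar
element generates a copy of $\CC$, and it is {\em super-alternative}, meaning that
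it has a $\mathbb Z_2$-grading whose homogeneous elements obey the alternative laws.
Their main result \cite[Theorem 5.7]{BSS} states that the only algebras with these
two properties are $\RR$, $\CC$, $\HH$, $\OO$, $\SSS$ and two algebras $\TO$ and
$\TS$, which they define by multiplication tables.

The proof in \cite{BSS}, the only one we are aware of, takes the four possible even
parts one at a time. When the even part is $\OO$, it establishes three auxiliary
claims, corrects an odd element four times in succession, and ends with a long
verification of the $15\times 15$ table of $\TS$, which is left to the reader.
Our aim is to replace all of this by one argument in which no table has to be derived.

In Section \ref{Prel} we write the six algebras other than $\RR$ by a single doubling
formula. Section \ref{SecZorn} contains a lemma for recognizing such a double. It also
yields the theorems of Frobenius and Zorn, so that even these need not be quoted.
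The main theorem is proved in Section \ref{Secsuper}. The idea is to look for a good
linear map from the even part to the odd part, rather than for a good odd element.
The conditions on this map are eigenvector equations for involutions that visibly
commute, and a solution gives the whole action of the even part at once. Afterwards
we check by hand that the seven algebras have the required properties and are
distinct; in \cite{BSS} this relied in part on a computer.

Several ingredients come from earlier work. Section \ref{SecZorn} adapts the usual
doubling proof of Hurwitz's theorem, as in \cite{J}. The corrections in
\cite[Lemma 5.6]{BSS} are already, in effect, projections onto eigenspaces and changes
of sign, although they take place in the odd part itself. Commuting involutions are a
familiar tool for Clifford modules (see, e.g., \cite{FM}), and our construction of an
intertwining map is a variant of the averaging proof of Pauli's theorem on
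anticommuting matrices (see \cite[Section 4.2]{Sh}). The result closest to our key
step, Lemma \ref{Lkey}, is the theorem of Huo, Li and Ren \cite{HLR} that there are
exactly two simple left $\OO$-modules, which they deduce from the structure of the
Clifford algebra $C\ell_7$. We use neither that theorem nor the theory of Clifford
algebras.

\section{Preliminaries}\label{Prel}

All algebras are real and unital, subalgebras contain $1$, and $\RR 1$ is identified
with $\RR$. Neither associativity nor finite dimensionality is assumed. An algebra $A$
is {\em super-alternative} if $A=A_0\oplus A_1$, where $A_iA_j\subseteq A_{i+j}$ for
$i,j\in\mathbb Z_2$, and
\begin{equation}\label{alt}
u(ux)=u^2x,\qquad (xu)u=xu^2
\end{equation}
for all $u\in A_0\cup A_1$ and $x\in A$. The even part $A_0$ contains $1$, and the case
$A_1=0$ is that of {\em alternative} algebras. If \eqref{alt} holds for a given $x$ and
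all $u$ in some subspace, then for $u,v$ in that subspace we have
\begin{equation}\label{lin}
u(vx)+v(ux)=(uv+vu)x,\qquad (xu)v+(xv)u=x(uv+vu).
\end{equation}

From now on {\em $D$ stands for one of $\RR$, $\CC$, $\HH$, $\OO$}, with standard basis
$e_0=1,e_1,\ldots,e_m$ and conjugation $*$. Only the most basic properties of $D$ are
needed \cite{Baez}. It is alternative; the elements $e_1,\ldots,e_m$ anticommute and
satisfy $e_i^2=-1$ and $e_i^*=-e_i$; we have $(ab)^*=b^*a^*$ and $a+a^*\in\RR$; and
$aa^*=a^*a=n(a)$ is the sum of the squares of the coordinates of $a$.

Let $\tau:D\to D$ be the linear map that sends $e_m$ to $-e_m$ and fixes the other basis
elements (for $D=\RR$, let $\tau$ be the identity). The symbol $\circ$ will denote one of
the following two products on $D$:
$$
a\circ b=ab\quad\mbox{({\em ordinary})},\qquad
a\circ b=\tau\bigl(\tau(a)\tau(b)\bigr)\quad\mbox{({\em reflected})}.
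$$
In either case $(D,\circ)$ is a copy of $D$ with the same unity, conjugation and norm
$n$. Let $D[\circ]$ be the space $D\times D$ with multiplication
\begin{equation}\label{double}
(a,b)(c,d)=(ac-d^*\circ b,\ d\circ a+b\circ c^*).
\end{equation}
Note that $ac$ is always the ordinary product. The standard basis of $D[\circ]$ consists
of $f_i=(e_i,0)$ and $f_{m+1+i}=(0,e_i)$, $0\le i\le m$.

For the ordinary product, \eqref{double} is the Cayley-Dickson formula, and it produces
$\CC$, $\HH$, $\OO$, $\SSS$ with their standard bases. If $D$ is $\RR$ or $\CC$, then
$\tau$ is an automorphism and the two products coincide. For $D=\HH$ and $D=\OO$, the
reflected product gives algebras that we denote by $\TO$ and $\TS$, respectively.

These are the algebras so named in \cite{BSS}. Indeed, $e_ie_j$ is a basis element up to
sign, and it is $\pm e_m$ exactly when $i+j=m$. Hence the reflected product satisfies
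\begin{equation}\label{signs}
e_i\circ e_j=-e_ie_j\quad\mbox{if $i,j\ge 1$, $i\ne j$ and $m\in\{i,j,i+j\}$,}
\end{equation}
and $e_i\circ e_j=e_ie_j$ otherwise. The table of $\TO$ (resp.\ $\TS$) is therefore that
of $\OO$ (resp.\ $\SSS$) with the signs of $f_if_{m+1+j}$, $f_{m+1+i}f_j$ and
$f_{m+1+i}f_{m+1+j}$ reversed for the pairs $(i,j)$ in \eqref{signs}. These are the tables
printed in \cite[Section 5]{BSS}, with the same numbering of the basis.

\section{The theorems of Frobenius and Zorn}\label{SecZorn}

We start with a classical fact and its usual proof (cf.\ \cite[Lemma 3.1]{BSS}).

\begin{lemma}\label{LU}
If $A$ is locally complex, then $U=\{u\in A\,|\,u^2\in\RR,\ u^2\le 0\}$ is a subspace,
$A=\RR\oplus U$, and $\langle u,v\rangle=-\frac12(uv+vu)$ is a real inner product on $U$.
\end{lemma}

\begin{proof}
Computing in copies of $\CC$, we see that $A=\RR+U$, that $\RR\cap U=0$, that $u^2<0$ for
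$0\ne u\in U$, and that $U$ contains every nonscalar element with real square. Clearly
$\RR U=U$. Let $u,v\in U$ be linearly independent. Then so are $1,u,v$, because
$U\cap(\RR+\RR u)=\RR u$. Choose $\lambda,\mu\in\RR$ such that $(u+v)^2-\lambda(u+v)$ and
$(u-v)^2-\mu(u-v)$ are real. Adding, we get $(\lambda+\mu)u+(\lambda-\mu)v\in\RR$, so
$\lambda=\mu=0$. Hence $u+v\in U$ and $uv+vu=(u+v)^2-u^2-v^2\in\RR$.
\end{proof}

The next lemma recognizes a double.

\begin{lemma}\label{Ldouble}
Let $D$ be a subalgebra of an algebra $A$, and let $f\in A\setminus D$ satisfy $f^2=-1$.
Suppose that \eqref{alt} holds for all $u\in Df$ and $x\in D$, and that
\begin{equation}\label{action}
a(bf)=(b\circ a)f,\qquad (bf)a=(b\circ a^*)f\qquad\mbox{for all $a,b\in D$.}
\end{equation}
Then $(a,b)\mapsto a+bf$ is an embedding of $D[\circ]$ into $A$.
\end{lemma}

\begin{proof}
Let $b,d\in D$ and $w=df$. By \eqref{action} we also have $w=fd^*$, so \eqref{alt} gives
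$wf=-d$ and $fw=-d^*$. Since $bw=(d\circ b)f$ and $d+d^*$ is real, \eqref{lin} yields
$$
(bf)(df)=b(fw+wf)-(bw)f=-(d+d^*)b+d\circ b=-d^*\circ b.
$$
Together with \eqref{action}, this says that the map respects \eqref{double}. If
$a+bf=0$, then $n(b)f=b^*(bf)=-b^*a\in D$, whence $b=0$ and $a=0$.
\end{proof}

\begin{theorem}\label{TZ}
{\bf (Frobenius, Zorn)} Up to isomorphism, the alternative locally complex algebras are
$\RR$, $\CC$, $\HH$ and $\OO$.
\end{theorem}

\begin{proof}
Let $A$ be such an algebra, and suppose that it properly contains $D$. By Lemma \ref{LU}
there is a unit vector $f\in U$ orthogonal to $e_1,\ldots,e_m$. Thus $f\notin D$,
$f^2=-1$, and $f$ anticommutes with $e_1,\ldots,e_m$. It follows from \eqref{lin} that
$$
a(fx)=f(a^*x),\qquad (xf)a=(xa^*)f\qquad\mbox{for all $a,x\in D$.}
$$
In particular $af=fa^*$, and so $a(bf)=a(fb^*)=f(a^*b^*)=(ba)f$. Hence \eqref{action}
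holds for the ordinary product, and by Lemma \ref{Ldouble} the algebra $A$ contains the
Cayley-Dickson algebra that follows $D$.

Starting from $D=\RR$, we conclude that $A$ either is one of the four algebras or
contains $\SSS$. But $\SSS$ is not alternative: for $x=(e_1,e_2)$ and $y=(e_4,-e_7)$ we
have $x^2=-2$, while $xy=(e_1e_4-e_7e_2,\,-e_7e_1-e_2e_4)=(e_5-e_5,\,e_6-e_6)=0$.
\end{proof}

\section{Super-alternative locally complex algebras}\label{Secsuper}

In a super-alternative algebra \eqref{lin} is not available for $u$ even and $v$ odd, so
an arbitrary odd element $f$ need not satisfy \eqref{action}. The following lemma finds
a suitable one.

\begin{lemma}\label{Lkey}
Let $A$ be a super-alternative algebra with $A_0=D$ and $A_1\ne 0$. Then, for one of the
two products $\circ$, there exists $0\ne f\in A_1$ such that $a(bf)=(b\circ a)f$ for all
$a,b\in D$.
\end{lemma}

\begin{proof}
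For $1\le i\le m$, let $L_i:A_1\to A_1$ be left multiplication by $e_i$, and let
$R_i:D\to D$ be right multiplication by $e_i$. By \eqref{alt} and \eqref{lin}, the $L_i$
anticommute and have square $-1$, and the same is true of the $R_i$. Therefore the
operators
$$
P_i:F\mapsto -L_iFR_i
$$
on the space of linear maps $F:D\to A_1$ commute and have square $1$. They thus have a
common eigenvector: start with any $F\ne 0$ and, for $i=1,\ldots,m$ in turn, replace $F$
by a nonzero one of the two maps $F\pm P_iF$. We obtain $F\ne 0$ and signs $\e_i=\pm1$
with $P_iF=\e_iF$, that is,
\begin{equation}\label{eigen}
L_iF=\e_iFR_i,\qquad 1\le i\le m.
\end{equation}

For $j<m$, the invertible map $L_jL_m$ anticommutes with $L_j$ and $L_m$ and commutes with
the other $L_i$. Replacing $F$ by $L_jL_mF$ therefore reverses $\e_j$ and $\e_m$ and keeps
the other signs. So we may assume that $\e_j=1$ for all $j<m$. Then \eqref{eigen} reads
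$$
aF(x)=F(x\sigma(a))\qquad\mbox{for all $a,x\in D$,}
$$
where $\sigma$ is the identity or $\tau$. Put $f=F(1)$. Then $bf=F(\sigma(b))$ for all
$b\in D$, so $f\ne 0$, and
$$
a(bf)=F\bigl(\sigma(b)\sigma(a)\bigr)=\sigma\bigl(\sigma(b)\sigma(a)\bigr)f=(b\circ a)f,
$$
where $\circ$ is the ordinary or the reflected product, respectively.
\end{proof}

We can now prove the main theorem of \cite{BSS}.

\begin{theorem}\label{MT}
{\bf (Bre\v sar, \v Semrl, \v Spenko)} If $A$ is super-alternative and locally complex,
then $A$ is isomorphic to one of $\RR$, $\CC$, $\HH$, $\OO$, $\TO$, $\SSS$, $\TS$.
\end{theorem}

\begin{proof}
The subalgebra $A_0$ is alternative and locally complex, so by Theorem \ref{TZ} we may
assume that $A_0=D$ and $A_1\ne 0$. Let $w\in A_1$. Then
$w^2\in(\RR+\RR w)\cap A_0=\RR$, so $w\in U$. By Lemma \ref{LU},
$e_iw+we_i\in\RR\cap A_1=0$ for $i\ge 1$. Hence $wa=a^*w$ for all $a\in D$.

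Take $f$ and $\circ$ from Lemma \ref{Lkey}, and scale $f$ so that $f^2=-1$. Then
$(bf)a=a^*(bf)=(b\circ a^*)f$, so Lemma \ref{Ldouble} embeds $D[\circ]$ into $A$. The
embedding is onto, since every $w\in A_1$ satisfies $w=-(wf)f\in Df$. Thus
$A\cong D[\circ]$, which is one of $\CC$, $\HH$, $\OO$, $\TO$, $\SSS$, $\TS$.
\end{proof}

\begin{remark}
The identities \eqref{alt} with both $u$ and $x$ odd were used only for surjectivity
(cf.\ \cite[Remark 5.8]{BSS}). It suffices to assume one of them for a single odd
$u\ne 0$ and all odd $x$, since multiplication by $u$ then embeds $A_1$ into $D$, and we
may count dimensions. They cannot be dropped entirely. If $V$ is any real inner product
space, then $\RR\oplus V$, with odd part $V$ and $vw=-\langle v,w\rangle$ for $v,w\in V$,
satisfies all the remaining hypotheses.
\end{remark}

Formula \eqref{double} also shows quickly that the list in Theorem \ref{MT} cannot be
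shortened. As in \cite{BSS}, we tell the algebras apart by their {\em alter-scalars}, that
is, nonscalar elements $z$ such that $x(xz)=x^2z$ for all $x$.

\begin{proposition}\label{Pconv}
Each $D[\circ]$ is locally complex and super-alternative, with even part $D\times 0$ and
odd part $0\times D$. The algebras $\OO$ and $\SSS$ have alter-scalars, while $\TO$ and
$\TS$ have none. Hence the seven algebras in Theorem \ref{MT} are pairwise nonisomorphic.
\end{proposition}

\begin{proof}
For $x=(a,b)$ put $x^*=(a^*,-b)$. From \eqref{double} we get $(xy)^*=y^*x^*$,
$x+x^*\in\RR$ and $xx^*=n(a)+n(b)$. If $x\notin\RR$, then $x-x^*\in\RR+\RR x$ has negative
square, so $\RR+\RR x\cong\CC$.

Write $x_0=(a,0)$, $x_1=(0,b)$ and $z=(c,d)$. Both products on $D$ are alternative, and
$a\circ a=(a+a^*)a-n(a)=a^2$. Therefore
\begin{align*}
x_0(x_0z)&=\bigl(a(ac),\ (d\circ a)\circ a\bigr)=(a^2c,\ d\circ a^2)=x_0^2z,\\
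x_1(x_1z)&=-\bigl((c\circ b^*)\circ b,\ b\circ(b^*\circ d)\bigr)=-n(b)z=x_1^2z.
\end{align*}
This is the first identity in \eqref{alt}, and applying $*$ gives the second.

Adding a scalar to $x$ does not change $x(xz)-x^2z$, so let $a^*=-a$. Then $x_0$ and $x_1$
anticommute, and
\begin{align*}
x(xz)-x^2z&=x_0(x_1z)+x_1(x_0z)\\
&=\bigl((a\circ d^*)\circ b-a(d^*\circ b),\ (b\circ c^*)\circ a-b\circ(c^*a)\bigr).
\end{align*}
For the ordinary product this vanishes when $z=(0,1)$. Now let $\circ$ be the reflected
product on $\HH$ or $\OO$, and suppose that it vanishes for all $x$. Taking $b=1$ and
conjugating the second coordinate, we get $a\circ d^*=ad^*$ and $a\circ c=ac$. By
\eqref{signs}, the choice $a=e_m$ shows that $c,d\in\RR+\RR e_m$, and then $a=e_1$ shows
that $c,d\in\RR$. The first coordinate is now $d(a\circ b-ab)$, so $d=0$ and $z$ is a
scalar.
\end{proof}

In particular, we recover the characterization of the sedenions given in
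\cite[Corollary 5.10]{BSS}.

\begin{corollary}
Up to isomorphism, $\SSS$ is the only super-alternative locally complex algebra that has
an alter-scalar and is not alternative.
\end{corollary}

\end{document}
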